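\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ML}{\widetilde{\Lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Or}{\mathrm O}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
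\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title[Finite groups of birational self-maps of HKs of K3$^{[n]}$-type]{On finite groups of birational self-maps of projective hyperk\"ahler manifolds of K3$^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite groups of birational self-maps, symplectic or not, which force a projective hyperk\"ahler manifold of K3$^{[n]}$-type to be a moduli space of stable sheaves on a K3 surface, both in the twisted and in the untwisted sense. Every non-abelian finite group forces an untwisted moduli space, and so does every symplectic map of finite order larger than $2$. For a symplectic involution, a Brauer class of order at most $2$ is enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hyperk\"ahler (HK) manifolds are the simply connected compact K\"ahler manifolds whose space of holomorphic $2$-forms is spanned by a symplectic form. Those which deform to the Hilbert scheme of $n\geq2$ points on a K3 surface are said to be of K3$^{[n]}$-type. Dutta, Mattei and Prieto--Monta\~nez \cite[Thm.\ 1.1]{DMP} showed that a projective manifold of this type with a non-trivial symplectic birational self-map of finite order is a moduli space on a K3 surface, possibly twisted by a Brauer class. Our main result says which finite groups, symplectic or not, have this effect, and which ones make the twist unnecessary. We write $C_m$ for the cyclic group of order $m$.

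\begin{theorem}\label{ThmMain}
Let $X$ be a projective HK manifold of K3$^{[n]}$-type and let $G\subset\Bir(X)$ be a finite group.
\begin{enumerate}
\item If $G$ is not isomorphic to a subgroup of one of
\[
C_9,\qquad C_{10},\qquad C_{46},\qquad C_2^3,\qquad C_2\times C_{32},\qquad C_2\times C_{48},
\]
then $X$ is isomorphic to a moduli space of stable untwisted sheaves on a K3 surface.
\item If $G$ is not isomorphic to a subgroup of $C_4$, $C_6$ or $C_{46}$, then $X$ is isomorphic to a moduli space of stable (twisted) sheaves on a K3 surface.
\end{enumerate}
Both lists are optimal: each listed group acts faithfully by birational self-maps on a projective HK manifold of K3$^{[n]}$-type, for some $n$, which is not birational to any moduli space of the respective kind.
\end{theorem}

For instance, no twist is needed if $G$ is non-abelian or $|G|>96$.

Our second result bounds the twist when it cannot be removed. Let $\tau(X)$ be the least order of a Brauer class $\alpha$ on a K3 surface such that $X$ is isomorphic to a moduli space of stable $\alpha$-twisted sheaves. Set $\tau(X)=\infty$ if there is no such class.

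\begin{theorem}\label{ThmTwist}
Let $X$ be a projective HK manifold of K3$^{[n]}$-type and let $g\in\Bir(X)$ have finite order $m>1$.
\begin{enumerate}
\item If $g$ is symplectic, then $\tau(X)\leq2$, and $\tau(X)=1$ if $m>2$. More generally, $\tau(X)=1$ if $\Bir(X)$ has a finite symplectic subgroup which does not embed in $C_2^2$.
\item If $H^2(X,\Z)^g$ has rank at least $2$, then $\tau(X)\in\{1,2,3,5\}$. If moreover $\tau(X)\neq1$, then $m$ is a power of $\tau(X)$.
\end{enumerate}
\end{theorem}

This is also optimal. In \S\ref{SecExamples} we construct manifolds with $\tau(X)=2$ carrying a symplectic involution (for every $n$) or a symplectic group $C_2^2$, and we realize the values $3$ and $5$. The hypotheses of finite order and of rank at least $2$ cannot be dropped.

Several earlier results point in this direction. Prieto--Monta\~nez \cite{PM} proved that $X$ is a twisted moduli space whenever its Picard rank is at least $4$. Families with a non-symplectic automorphism of prime order are realized by twisted moduli spaces in \cite{CKKM,CC,CCC}. In their work on Bloch's conjecture, Li, Yu and Zhang \cite{LYZ} observe that an anti-symplectic involution with invariant lattice of rank at least $2$ gives a twisted moduli space. They also treat (anti-)symplectic maps of finite order different from $2$ and $4$, and we claim no novelty for such maps. The analogue of \cite{DMP} for Kummer type is studied in \cite{DMMN}.

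For a smooth cubic fourfold, Ouchi \cite{Ouchi} (see also \cite{Laza}) showed that a symplectic automorphism group of order larger than $2$ gives an associated K3 surface. Our arguments yield the following refinement.

\begin{corollary}\label{CorCubic}
The automorphism group of a smooth cubic fourfold without an associated K3 surface is cyclic of order dividing $32$ or $48$. Both orders occur.
\end{corollary}

For cubics with trivial symplectic group these orders are known \cite[Prop.\ 7.2]{FWZ}, so the new restriction concerns cubics with a symplectic involution.

The proofs rest on the fact that $\tau(X)=1$ can be tested one prime at a time on the algebraic Mukai lattice. A map of prime order $p$ with invariant lattice of rank at least $2$ leaves only the prime $p$ to be tested. Failure at this prime then restricts the rest of the group severely.

\subsection{Preliminaries}\label{SecPrelim}

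From now on $X$ is a projective HK manifold of K3$^{[n]}$-type, and K3 surfaces are projective. Let $\ML=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. Markman \cite[\S9]{Mar11} attaches to $X$ a primitive embedding $H^2(X,\Z)\subset\ML$, canonical up to $\Or(\ML)$ and constant in families. Its orthogonal complement is generated by a vector $v$ with $v^2=2n-2$. Declaring $v$ to be of type $(1,1)$ extends the Hodge structure to $\ML$. We denote its algebraic part by $N$, a lattice of signature $(2,\rk\NS(X)-1)$, and we put $T=N^\perp$.

Let $S$ be a K3 surface with $2$-form $\omega$, and let $B\in H^2(S,\Q)$ lift $\alpha\in\Br(S)$. The Hodge structure $\widetilde H(S,B,\Z)$ is the lattice $H^*(S,\Z)$, with $(r,c,s)^2=c^2-2rs$ and period $(0,\omega,\omega\cdot B)$. A \emph{moduli space} always means a space $M_H(S,\alpha,u)$ of Gieseker stable $\alpha$-twisted sheaves with primitive Mukai vector $u$ and $u$-generic polarization $H$. It is a projective HK manifold of K3$^{[n]}$-type whenever $u$ is algebraic of positive rank and $u^2=2n-2>0$. The pair $(\ML,v)$ of a moduli space is $(\widetilde H(S,B,\Z),u)$. See \cite[\S3]{Yos06} and \cite[\S4]{Huy17}.

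Call $x\in N$ \emph{divisorial} if either $x^2=-2$ and $(x,v)=0$, or $x^2=0$ and $(x,v)\in\{1,2\}$. We use the Torelli theorem and the description of the movable cone in the following form.

\begin{theorem}[{\cite[Thms.\ 1.3, 1.6, 9.8, 9.17]{Mar11}, \cite[Thm.\ 12.3]{BM14b}}]\label{ThmTorelli}
Let $X$ and $X'$ be projective HK manifolds of K3$^{[n]}$-type.
\begin{enumerate}
\item They are birational if and only if there is a Hodge isometry $\ML\to\ML'$ sending $v$ to $\pm v'$. If such an isometry sends an ample class to an ample class, they are isomorphic.
\item The hyperplanes orthogonal to the divisorial classes cut the positive cone in $\NS(X)_\R$ into chambers, one of which is the interior of the movable cone. The Hodge isometries of $\ML$ preserving $\{\pm v\}$ and the positive cone permute the chambers transitively.
\item If such an isometry preserves the movable cone, then its restriction to $H^2(X,\Z)$ is induced by a birational self-map.
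\end{enumerate}
\end{theorem}

The group $\Bir(X)$ acts faithfully on $H^2(X,\Z)$, and it acts on the discriminant group through a character $\eps$ with values $\pm1$. For $n=2$ we set $\eps=1$. The action extends to $\ML$ by $gv=\eps(g)v$; see \cite[\S\S1.1, 2]{DMP}. The Hodge structure $T_\Q$ is irreducible. Hence, if $g$ multiplies the $2$-form by a primitive $k$-th root of unity, its minimal polynomial on $T$ is the cyclotomic polynomial $\Phi_k$.

Given a finite group $G\subset\Bir(X)$, let $G_s$ be its symplectic subgroup and let $k=[G:G_s]$. Then
\begin{equation}\label{EqPhi}
G/G_s\simeq C_k,\qquad \varphi(k)\mid\rk T,\qquad\rk T\leq22.
\end{equation}
We fix a $G$-invariant class $h\in\NS(X)$ in the interior of the movable cone, for example the sum of the translates of an ample class. No divisorial class is orthogonal to $h$. The saturation $P$ of $\langle v,h\rangle$ is positive definite and is fixed pointwise by $G\cap\ker\eps$.

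\smallskip
\textbf{Notation:} For an even lattice $L$, we write $A_L=L^\vee/L$, and $R_x$ for the reflection in $x$. The divisibility of $x\in L$ is the positive generator of $(x,L)$. The root lattices $A_2,A_4,E_6,E_8$ are positive definite. If $L\subset\ML$ is primitive and non-degenerate, there is a natural anti-isometry $A_L\simeq A_{L^\perp}$. Conversely, such an anti-isometry glues two even lattices to an even unimodular one, and isometries compatible with it extend \cite[\S\S1.5, 1.6]{Nik79}.

We say that $L$ is $p$-elementary of length $a$ if $A_L\simeq(\Z/p)^a$. The invariant lattice of an isometry of $\ML$ of prime order $p$ is $p$-elementary, and so is its orthogonal complement, the co-invariant lattice. For odd $p$, the discriminant form of a $p$-elementary lattice of signature $(s_+,s_-)$ is determined by $a$ and $s_+-s_-$ modulo $8$. So its genus is determined by $a$ and the signature \cite[Ch.\ 15]{CS}. For $p=2$, the genus is determined by these data together with whether the discriminant quadratic form is integer-valued \cite[Thm.\ 3.6.2]{Nik79}.

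\section{Isotropic classes and the order of the twist}

In this section we express $\tau(X)$ in terms of $N$ and reduce the condition $\tau(X)=1$ to local ones. Up to birational equivalence, the following criterion goes back to \cite{Add16,MW,Huy17}. The idea of reaching Gieseker stability by changing the isotropic class is found in \cite{MYY}. We give a proof because we need to keep the order of $\alpha$ fixed.

\begin{proposition}\label{PropModuli}
For an integer $d\geq1$, the following are equivalent:
\begin{enumerate}
\item $N$ contains a primitive isotropic class of divisibility $d$ in $N$;
\item $X$ is isomorphic to a moduli space $M_H(S,\alpha,u)$ with $\ord(\alpha)=d$;
\item $X$ is birational to such a moduli space.
\end{enumerate}
\end{proposition}

\begin{proof}
A class $(r,c,s)\in\widetilde H(S,B,\Z)$ is algebraic exactly when $c-rB\in\NS(S)_\Q$. So the ranks of algebraic classes are the multiples of $\ord(\alpha)$. In other words, $(0,0,1)$ has divisibility $\ord(\alpha)$ in the algebraic part. This gives $(3)\Rightarrow(1)$, and only $(1)\Rightarrow(2)$ remains.

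Let $w$ be as in (1), so that $\rk N\geq3$. In the real projective quadric of $N$, let $\mathcal U$ be the open set of points $[x]$ such that $(x,v)\neq0$ and $(x,-)$ takes both signs on the ample cone. It is non-empty: take $x=v+e$, where $e\in\NS(X)_\R$ is orthogonal to an ample class and $e^2=-v^2$. The quadric has a rational point, so its rational points are dense. We can therefore choose $y\in N$ with $[y]\in\mathcal U$ and $(y,w)\neq0$. Choose also $z\in N\cap y^\perp$ with $z^2\neq0$. The Eichler transvections
\[
t_j(x)=x+j(x,y)z-j(x,z)y-\tfrac12j^2z^2(x,y)y,\qquad j\in\Z,
\]
lie in $\Or(N)$, and $[t_j(w)]\to[y]$ as $j\to\infty$. Replacing $w$ by some $\pm t_j(w)$, we may assume that $[w]\in\mathcal U$ and $(v,w)<0$.

Write $\ML=\Z\oplus\Lambda\oplus\Z$, with $\Lambda$ the K3 lattice and $w=(0,0,1)$. Then $v=(r,c,s)$ with $r>0$. Put $B=c/r$. The period of $X$ is orthogonal to $v$ and $w$, so it has the form $(0,\omega,\omega\cdot B)$. The ample classes orthogonal to $w$ have the form $A=(0,H,H\cdot B)$, where $H$ ranges over a non-empty open set of classes of positive square in $(\Lambda\cap\omega^\perp)_\R$. Choose $H$ integral and not orthogonal to any $(-2)$-class of $\Lambda\cap\omega^\perp$. There is a marked K3 surface $S$ with period $\omega$ on which $H$ is ample. After perturbing and rescaling, $H$ is also $v$-generic. We now have $\ML=\widetilde H(S,B,\Z)$, and the Brauer class $\alpha$ of $B$ has order $d$. Let $M=M_H(S,\alpha,v)$.

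One of the classes $\pm A$ is nef on $M$. Indeed, by the large volume limit (see \cite[\S2]{BM14b}), for a suitable $\beta\in\NS(S)_\Q$ and all $t\gg0$, $M$ is the moduli space for the Bridgeland stability condition with central charge $(\exp(itH+\beta+B),-)$. The real and imaginary parts of $\exp(itH+\beta+B)$ span a plane, whose intersection with $v^\perp$ is spanned by a nef class \cite[Thm.\ 1.1, Lem.\ 9.2]{BM14a}. As $t\to\infty$ this plane tends to $\langle w,A\rangle_\R$, which meets $v^\perp$ in $\R A$.

Since $A$ is ample on $X$, one of $\pm\Id$ sends some ample class of $X$ to an ample class of $M$. Hence $X\simeq M$ by Theorem \ref{ThmTorelli}.
\end{proof}

\begin{definition}
An even lattice $L$ is \emph{split at} the prime $p$ if $L\otimes\Z_p$ contains $U\otimes\Z_p$. We denote by $r_p(L)$ the rank of the bilinear form on $L/pL$.
\end{definition}

By Hensel's lemma, $L$ fails to be split at $p$ if and only if
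\begin{equation}\label{EqNonSplit}
x\in L,\quad x^2\in2p\Z\quad\Longrightarrow\quad(x,L)\subset p\Z.
\end{equation}
A lattice with a sublattice split at $p$ is itself split at $p$. If $L$ is $p$-elementary of length $a$, then $r_p(L)=\rk L-a$.

\begin{lemma}\label{LemSplit}
Let $L$ be a non-degenerate even lattice.
\begin{enumerate}
\item If $r_p(L)\geq3$, then $L$ is split at $p$. If $r_p(L)\leq1$, it is not.
\item If $L\subset\ML$ is primitive and $\rk L\geq13$, then $L$ is split at every prime.
\item If $L$ is indefinite and split at every prime, then $L$ contains $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the first claim, apply the Chevalley--Warning theorem to $q(x)=x^2/2$ on a complement of the radical in $L/pL$. The second follows from $r_p(U)=2$.

(2) Suppose that \eqref{EqNonSplit} holds. The quadratic space $(\ML/p\ML,q)$ is a sum of $12$ hyperbolic planes. The zeros of $q$ on its subspace $W=L/pL$ lie in the radical of $W$, so they form a subspace $Z$. Then $W/Z$ is an anisotropic subspace of $Z^\perp/Z$, which is a sum of $12-\dim Z$ hyperbolic planes. It meets a maximal totally singular subspace trivially, so $\dim W/Z\leq12-\dim Z$. Hence $\rk L\leq12$.

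(3) Write $L\otimes\Z_p=(U\otimes\Z_p)\oplus K_p$. By Hasse--Minkowski, $L_\Q=U_\Q\oplus V$. By Witt cancellation, each $K_p$ is isometric to a lattice in $V\otimes\Q_p$, and for almost all $p$ we may take $K_p=(L\cap V)\otimes\Z_p$. So there is an even lattice $K\subset V$ with these completions, and $L$ lies in the genus of $U\oplus K$. This genus has one class \cite[Cor.\ 1.13.3]{Nik79}.
\end{proof}

\begin{corollary}\label{CorLocal}
Assume $\tau(X)\neq1$. Then $\rk N\leq12$. If $N$ contains a primitive isotropic class whose divisibility divides a prime $p$, then $\tau(X)=p$ and no sublattice of $N$ is split at $p$.
\end{corollary}

\begin{proof}
There is a prime $\ell$ at which $N$ is not split. For indefinite $N$ this follows from Lemma \ref{LemSplit}(3) and Proposition \ref{PropModuli}. Otherwise $N$ is definite of rank $2$, and any prime dividing $\det N>1$ will do. Lemma \ref{LemSplit}(2) bounds the rank. By \eqref{EqNonSplit}, $\ell$ divides the divisibility of every isotropic class, which gives the last claim.
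\end{proof}

\begin{lemma}\label{LemElementary}
Let $L$ be an indefinite even $p$-elementary lattice.
\begin{enumerate}
\item If $p=2$, or if $L$ has signature $(2,j)$, then $L$ contains a primitive isotropic class. Its divisibility divides $p$.
\item If $p=2$, $\rk L\leq4$, the signature is not $(1,3)$ or $(3,1)$, and $L$ is not split at $2$, then $L=L_0(2)$ with $L_0$ unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In rank $2$ we have $p=2$ and $\det L\in\{-1,-4\}$, so $L$ is isotropic. In rank at least $3$, $L$ is isotropic over $\R$, and over $\Q_\ell$ for $\ell\neq p$ by Lemma \ref{LemSplit}(1). We check the remaining place using \cite[Ch.\ IV]{Serre}. There is nothing to prove in rank at least $5$. A ternary form, or a quaternary form of square determinant, is anisotropic at an even number of places, and hence here at none. In the remaining case $\rk L=4$ and $\det L$ is an odd power of $p$ or has the form $-2^a$. It is then not a square in $\Q_p$, so $L$ is isotropic over $\Q_p$. Thus $L$ is isotropic by Hasse--Minkowski. A primitive class of divisibility $d$ gives an element of order $d$ in $A_L$, so $d\mid p$.

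(2) The form on $L/2L$ is alternating, so $r_2(L)$ is $0$ or $2$. If it were $2$, then $L$ would lie in the genus of $U$, $U\oplus\langle\pm2\rangle$, $U\oplus U(2)$ or $U\oplus\langle2\rangle\oplus\langle-2\rangle$, all of which are split. So $L=L_0(2)$ with $L_0$ integral, and $|\det L|=2^{\rk L}$.
\end{proof}

\section{Cohomological action of maps of prime order}

This section proves Theorem \ref{ThmTwist}. We begin with symplectic maps acting trivially on the discriminant group. As in \cite{DMP,Ouchi}, we compare them with isometries of the Leech lattice, an idea due to Gaberdiel, Hohenegger and Volpato \cite{GHV}.

\begin{lemma}\label{LemLeech}
Assume $\tau(X)\neq1$. A non-trivial finite symplectic group $K\subset\ker\eps$ has order $2$, and its co-invariant lattice is $E_8(-2)$.
\end{lemma}

\begin{proof}
The co-invariant lattice $E=(\ML^K)^\perp$ lies in $\NS(X)\cap h^\perp$. It is therefore negative definite and has no $(-2)$-classes. By \cite[\S2.2]{Huy16}, $K$ embeds in the isometry group of the negative definite Leech lattice with the same co-invariant lattice. Corollary \ref{CorLocal} gives $\rk E\leq10$. By \cite[Table 1]{HM}, there is only one orbit of proper fixed-point sublattices of the Leech lattice of rank larger than $12$. Its pointwise stabilizer has order $2$ and its orthogonal complement is $E_8(-2)$.
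\end{proof}

We call a map $g$ of prime order \emph{special} if $H^2(X,\Z)^g$ has rank $1$. A symplectic map fixes $T$, so it is never special.

\begin{proposition}\label{PropPrime}
Assume $\tau(X)\neq1$, and let $g\in\Bir(X)$ be a non-special map of prime order $p$. Then $\tau(X)=p$, and no sublattice of $N$ is split at $p$. If $g$ is symplectic, then $p=2$.
\end{proposition}

\begin{proof}
By Corollary \ref{CorLocal}, it suffices to find an isotropic class in $N$ of divisibility dividing $p$.

If $g$ is not symplectic, then $\ML^g\subset N$. This lattice is $p$-elementary. It has signature $(2,j)$ if $\eps(g)=1$, and signature $(1,j)$ if $\eps(g)=-1$, in which case $p=2$. Since $g$ is not special, $j\geq1$. So Lemma \ref{LemElementary}(1) applies.

If $g$ is symplectic and $\eps(g)=-1$, then $p=2$. The co-invariant lattice of $g$ in $\ML$ lies in $N\cap h^\perp$ and contains $v$. It has rank at least $2$, because $g$ acts non-trivially on $v^\perp$. It is thus indefinite, and the same lemma applies.

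If $g$ is symplectic and $\eps(g)=1$, then $p=2$ and the co-invariant lattice is $E\simeq E_8(-2)$. Since $E_8$ primitively represents every positive even integer, there is a primitive $x\in E$ with $x^2=-4v^2$. The class $x+2v$ is isotropic and $(x+2v,E)=2\Z$.
\end{proof}

The numerical constraints on $a$ in the next proof are standard; see for instance \cite{BC}.

\begin{lemma}\label{LemOdd}
In the situation of Proposition \ref{PropPrime}, suppose that $p$ is odd and put $L=\ML^g$. Then one of the following holds:
\begin{enumerate}
\item $p=5$, $\rk L=4$ and $|A_L|=5^3$;
\item $p=3$ and $\rk L^\perp\in\{16,18,20\}$. If $\rk L^\perp=18$, then $L$ lies in the genus of $U(3)^{\oplus2}\oplus A_2(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g$ is not symplectic, so $L\subset N$. Put $K=L^\perp$, write $\rk K=(p-1)\mu$, and let $a$ be the length of $L$. If an isometry $\gamma$ of $\ML$ is trivial on $L$, then it is trivial on $A_K$, so $(1-\gamma)K^\vee\subset K$. Therefore
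\begin{equation}\label{EqDet}
\gamma|_L=\Id\quad\Longrightarrow\quad|A_L|\ \text{ divides }\ \det(1-\gamma|_K).
\end{equation}
Taking $\gamma=g$ gives $a\leq\mu$. The form $(x,(g-g^{-1})y)$ on $K$ is alternating with determinant $\pm p^{a+\mu}$, so $a\equiv\mu\pmod2$.

The rank $24-(p-1)\mu$ of $L$ is even and at least $3$. As $L$ is not split at $p$, we also have $\rk L-a\leq2$. Hence
\[
(p-1)\mu\leq20\qquad\text{and}\qquad p\mu\geq22.
\]
The solutions are $(p,\mu)=(3,8),(3,9),(3,10),(5,5),(11,2)$. In the last case $L$ has signature $(2,2)$ and $a=2$. It then lies in the genus of $U\oplus U(11)$ and is split, a contradiction. Finally, $\rk L-2\leq a\leq\rk L$ and parity give $a=3$ for $(5,5)$ and $a=5$ for $(3,9)$.
\end{proof}

Next we describe how the symplectic maps sit inside a finite group.

\begin{proposition}\label{PropSymplectic}
Assume $\tau(X)\neq1$ and let $G\subset\Bir(X)$ be finite.
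\begin{enumerate}
\item Suppose that $G_s\cap\ker\eps=\langle\sigma\rangle$ is non-trivial, with co-invariant lattice $E\simeq E_8(-2)$. Then $\sigma$ is central in $G$, and $N=E\oplus N_1$ with $P\subset N_1$ and $\rk N_1\leq4$. Every $g\in G$ with $g|_T=\pm\Id$ acts on $E$ as $\Id$ or $-\Id$.
\item In all cases, $G_s$ embeds in $C_2^2$ and $G\simeq G_s\times C_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The subgroup $\langle\sigma\rangle$ is normal of order $2$, hence central, and so $G$ preserves $E$. By Proposition \ref{PropPrime}, $N$ is not split at $2$. All squares in $E$ are divisible by $4$, so \eqref{EqNonSplit} gives $(E,N)\subset2\Z$. The orthogonal projection of $N$ to $E_\Q$ therefore lies in $2E^\vee=E$. This gives $N=E\oplus N_1$, and $\rk N_1\leq4$ by Corollary \ref{CorLocal}.

If $g|_T=\pm\Id$, then $g$ acts by a sign on $A_N\simeq A_T$. Hence it acts trivially on the summand $A_E=\frac12E/E$. The only isometries of $E_8$ which are trivial modulo $2$ are $\pm\Id$.

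(2) Lemma \ref{LemLeech} gives $|G_s|\leq4$. We claim that no non-trivial element of $G_s$ is a square in $G$. If $g^2$ were such an element, then $\eps(g^2)=1$, so $g^2=\sigma$. But $g|_T=\pm\Id$, so $g^2|_E=\Id$ by (1), whereas $\sigma|_E=-\Id$. This proves the claim, and so $G_s$ embeds in $C_2^2$.

The group $G_s$ is central. This is clear if $|G_s|\leq2$. If $|G_s|=4$, its two elements with $\eps=-1$ act on $E$ by opposite signs, so they are not conjugate. As $G/G_s$ is cyclic, $G$ is abelian. By the claim, $G_s$ injects into the $\F_2$-vector space $G/G^2$, and hence is a direct factor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTwist}]
We may assume $\tau(X)\neq1$. Under either hypothesis, no power of $g$ of prime order is special. By Proposition \ref{PropPrime}, every prime factor of $m$ equals $\tau(X)$. This prime is $2$ if $g$ is symplectic, and lies in $\{2,3,5\}$ in general by Lemma \ref{LemOdd}. The remaining assertions of (1) follow from Proposition \ref{PropSymplectic}(2).
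\end{proof}

\section{Arbitrary finite groups}

We now obtain the two lists of Theorem \ref{ThmMain}. Throughout this section $\tau(X)\neq1$, the group $G\subset\Bir(X)$ is finite, and $k,h,P$ are as in \S\ref{SecPrelim}. By Proposition \ref{PropPrime}, every element of prime order different from $\tau(X)$ is special, and $G$ is cyclic of order $k$ unless $\tau(X)=2$.

\begin{lemma}\label{LemSpecial}
Let $g\in G$ be special of order $p$. Then $g$ fixes no non-zero vector of $P^\perp$, and $p\in\{2,3,23\}$. If $\eps(g)=1$, then $P$ is $p$-elementary, with $P\simeq\langle2\rangle^{\oplus2}$ for $p=2$ and $P\simeq A_2$ for $p=3$. If $p=2$, then $P$ contains a class of square $2$, whatever the value of $\eps(g)$.
\end{lemma}

\begin{proof}
We have $H^2(X,\Q)^g=\Q h$. So $g$ has minimal polynomial $\Phi_p$ on $P^\perp$, which has rank $22$, and $p-1$ divides $22$. If $\eps(g)=1$, then $\ML^g=P$. The determinant of an even positive definite binary lattice is $0$ or $3$ modulo $4$. Hence $\det P=4$ for $p=2$ and $\det P=3$ for $p=3$, which determines $P$. If $\eps(g)=-1$, then $\ML^g\subset P$ is $2$-elementary of rank one, hence equal to $\langle2\rangle$.
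\end{proof}

Together with Lemma \ref{LemOdd}, this shows that the prime factors of $|G|$ lie in $\{2,3,5,23\}$.

\begin{lemma}\label{LemOrders}
If $|G|$ is divisible by $23$, $5$ or $9$, then $G$ embeds in $C_{46}$, $C_{10}$ or $C_9$ respectively, and $P\not\simeq A_2$. Otherwise $k$ divides $32$ or $48$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Assume $23\mid|G|$. An element of order $23$ is special, so $P$ is $23$-elementary. Moreover $\rk T=22$, so $N=P$ is definite and $\tau(X)=\infty$. Thus $G\simeq C_k$, and \eqref{EqPhi} gives $k\mid46$.

\smallskip
\textbf{Step 2:} Assume $5\mid|G|$. Then $\tau(X)=5$ and $G$ is cyclic. Let $L\supset P$ be the invariant lattice of an element of order $5$. By Lemma \ref{LemOdd} we have $r_5(L)=1$, so $5\mid\det P$. An element of order $3$, or the square of an element of order $4$, would be special with $\eps=1$. It would give $\det P\in\{3,4\}$. So neither $3$ nor $4$ divides $|G|$.

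Suppose that $\gamma\in G$ has order $25$. It fixes $P$ and acts on $L\cap P^\perp$ with order dividing $5$. This lattice has rank $2$, so $\gamma|_L=\Id$. Then \eqref{EqDet} says that $5^3$ divides $\Phi_{25}(1)=5$, which is absurd. Hence $|G|$ divides $10$.

\smallskip
\textbf{Step 3:} Assume $9\mid|G|$. Since $G_s$ is a $2$-group, $G$ has an element $g$ of order $9$. Let $L\supset P$ be the invariant lattice of $g^3$. The minimal polynomial of $g$ on $L^\perp$ is $\Phi_9$, so $6\mid\rk L^\perp$. In particular $g^3$ is not special. Thus $\tau(X)=3$, $G$ is cyclic, and $L$ lies in the genus of $U(3)^{\oplus2}\oplus A_2(-1)$. All squares in $L$ are then $0$ or $1$ modulo $3$. So $P$ has no class of square $2$, and $|G|$ is odd by Lemma \ref{LemSpecial}.

Suppose that $\gamma\in G$ has order $27$. The lattice $L\cap P^\perp$ has rank $4<\varphi(9)$, so $\gamma^3|_L=\Id$. Then \eqref{EqDet} says that $3^5$ divides $\Phi_9(1)^3=3^3$, which is absurd. Hence $G\simeq C_9$.

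\smallskip
In the remaining case $k=2^i$ or $k=3\cdot2^i$, and $\varphi(k)\leq22$ gives the last assertion.
\end{proof}

It remains to treat the largest possible symplectic group. Here both kinds of divisorial classes play a role.

\begin{lemma}\label{LemFour}
If $G_s\simeq C_2^2$, then $k\leq2$.
\end{lemma}

\begin{proof}
We have $\tau(X)=2$, and $k$ divides $32$ or $48$. Write $N=E\oplus N_1$ as in Proposition \ref{PropSymplectic}. We have $G_s=\langle\sigma,\iota\rangle$, where $\eps(\iota)=-1$ and $\iota|_E=\Id$. The co-invariant lattice $Q$ of $\iota$ contains $v$ and lies in $N_1\cap h^\perp$. It has signature $(1,1)$ or $(1,2)$. By Lemma \ref{LemElementary}(2), $Q=Q_0(2)$ with $Q_0$ unimodular. Let $t=n-1$ be the square of $v$ in $Q_0$.

\smallskip
\textbf{Step 1:} We show that $t\geq4$. Since $\eps(\iota)=-1$, we have $t\geq2$. Suppose that $t\in\{2,3\}$. The orthogonal complement $V$ of $v$ in $Q_0$ is negative definite of rank at most $2$, and $|\det V|=t$. A vector of square $-1$ in $V$ would be a divisorial class orthogonal to $h$. So $V\simeq\langle-t\rangle$, or else $t=3$ and $V\simeq A_2(-1)$.

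In the first case write $V=\Z e$. One of $(v\pm e)/t$ lies in $Q_0$. This class is isotropic and has product $2$ with $v$ in $Q$, so it is again divisorial and orthogonal to $h$. In the second case $Q_0$ contains a vector $v/3+y$ with $y\in V^\vee\setminus V$. Its square is $\frac13-\frac23$ modulo $\Z$, contradicting integrality.

\smallskip
\textbf{Step 2:} Assume $3\mid k$. An element of order $3$ is special, so $P\simeq A_2$. The involution $\iota$ acts on $P$ as $R_v$. A primitive vector of $A_2$ defining an integral reflection has square $2$ or $6$. This contradicts Step 1.

\smallskip
\textbf{Step 3:} Assume $4\mid k$. Choose $g\in G$ of order $4$ with $g^2|_T=-\Id$. Replacing $g$ by $g\iota$ if necessary, we have $gv=v$. As $G$ is abelian, $g$ preserves $E$, $N_1$ and $Q$. The rank of $T$ is even and $3\leq\rk N_1\leq4$, so $\rk N_1=4$. Thus $W=N_1\cap P^\perp$ is negative definite of rank $2$, and $g^2|_W=\pm\Id$. We claim that $R_v$ preserves $Q$.

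If $g^2|_W=-\Id$, then $g^2|_Q=-R_v$, because $Q\cap v^\perp\subset W$.

If $g^2|_W=\Id$, then $g^2$ is trivial on $N_1$. By Proposition \ref{PropSymplectic}(1), one of $g^2$ and $g^2\sigma$ acts as $\Id$ on $N$ and as $-\Id$ on $T$. Hence $N$ and $N_1$ are $2$-elementary. By Lemma \ref{LemElementary}(2), $N_1=N_0(2)$ with $N_0$ unimodular. It follows that $A_N$ has length $12=\rk T$, so $A_N\simeq\frac12T/T$. Since $T$ is free over $\Z[g]/(g^2+1)$, the group $A_N$ is a free module over the local ring $\F_2[g]/(g^2+1)$. The unimodular lattice $Q_0$ is an orthogonal summand of $N_0$. So $A_Q=\frac12Q/Q$ is a direct summand of the module $A_N$, and is therefore free. Consequently $\rk Q=2$ and $g|_Q\neq\Id$. As $g$ fixes $v$, we get $g|_Q=-R_v$.

This proves the claim. Since $v$ is primitive in the unimodular lattice $Q_0$, we obtain $t\mid2$, contradicting Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
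(1) Assume $\tau(X)\neq1$, and that $G$ does not embed in $C_9$, $C_{10}$ or $C_{46}$. By Proposition \ref{PropSymplectic} and Lemma \ref{LemOrders}, $G\simeq G_s\times C_k$ with $k$ dividing $32$ or $48$. If $|G_s|\leq2$, then $G$ embeds in $C_2\times C_{32}$ or $C_2\times C_{48}$. Otherwise it embeds in $C_2^3$ by Lemma \ref{LemFour}.

(2) Assume $\tau(X)=\infty$. Then $G\simeq C_k$, and all its elements of prime order are special. So no non-trivial element fixes a non-zero vector of $P^\perp$. A generator therefore has minimal polynomial $\Phi_k$ on $P^\perp$. This gives $\varphi(k)\mid22$, that is, $k\in\{1,2,3,4,6,23,46\}$.

Optimality is shown in \S\ref{SecExamples}.
\end{proof}

\subsection{Cubic fourfolds}\label{SecCubic}

Let $Y$ be a smooth cubic fourfold, $X$ its Fano variety of lines, and $h$ the Pl\"ucker class. The finite group $G=\Aut(Y)$ acts faithfully on $X$ and fixes $h$. We have $P\simeq A_2$ and an equivariant Hodge isometry $P^\perp\simeq H^4_{\rm prim}(Y,\Z)(-1)$. Moreover, $Y$ has an associated K3 surface if and only if $X$ is birational to a moduli space of untwisted sheaves. For these facts see \cite{Add16}.

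\begin{proof}[Proof of Corollary \ref{CorCubic}]
We have $\tau(X)\neq1$. By Lemma \ref{LemOrders}, $k$ divides $32$ or $48$, so we may assume $G_s\neq1$. Since $n=2$, we have $G_s=\langle\sigma\rangle$ and $G\simeq C_2\times C_k$. It suffices to show that $k$ is odd, for then $G$ is $C_2$ or $C_6$.

If $k$ is even, there is an involution $f\in G$ with $f|_T=-\Id$. After multiplying it by $\sigma$ if necessary, $f|_E=\Id$. Then $\ML^f=E\oplus L$, where $P\subset L\subset N_1$ and $L$ is $2$-elementary. As $A_2$ is not $2$-elementary, $L$ has signature $(2,1)$ or $(2,2)$. Lemma \ref{LemElementary}(2) gives $r_2(L)=0$, contradicting $r_2(A_2)=2$. The orders $32$ and $48$ are realized in \S\ref{SecEckardt}.
\end{proof}

\section{Some examples}\label{SecExamples}

We now show that our results are optimal. All the examples come from the following consequence of the Torelli theorem.

\begin{lemma}\label{LemRealize}
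Let $\Gamma\subset\Or(\ML)$ be a finite group. Let $N\subset\ML$ be a $\Gamma$-stable primitive sublattice of signature $(2,j)$ with $j\leq10$, and put $T=N^\perp$. Let $v\in N$ be primitive with $v^2=2n-2>0$. Assume that:
\begin{enumerate}
\item $\Gamma v\subset\{\pm v\}$, and $\Gamma$ fixes $v$ if $n=2$;
\item the image of $\Gamma$ in $\Or(T)$ is generated by an element with minimal polynomial $\Phi_k$;
\item $I=(N\cap v^\perp)^\Gamma$ contains a class of positive square, and no divisorial class of $N$ is orthogonal to $I$.
\end{enumerate}
Then there is a projective HK manifold $X$ of K3$^{[n]}$-type with algebraic Mukai lattice $N$ and vector $v$, together with an embedding $\Gamma\subset\Bir(X)$ inducing the given action.
\end{lemma}

\begin{proof}
If $k\leq2$, let $\omega\in T_\C$ be a very general period. If $k>2$, the eigenspaces of the generator in $T_\C$ are isotropic, and one of them contains vectors with $(\omega,\bar\omega)>0$. Choose a very general such vector. No non-zero class of $T$ is orthogonal to a whole eigenspace, as the eigenspaces are Galois conjugate. In both cases, therefore, $\omega^\perp\cap\ML=N$ and $\Gamma$ preserves $\C\omega$.

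Primitive vectors of $\ML$ of given square form one orbit. So there is a component of the moduli space of $v^\perp$-marked manifolds on which Markman's embedding is the inclusion $v^\perp\subset\ML$. By the surjectivity of the period map and the projectivity criterion \cite{Huy99}, this component contains a projective $X$ with period $\omega$.

By (3), some class of positive square in $I_\R$ is orthogonal to no divisorial class. Using Theorem \ref{ThmTorelli}(2) and a sign, we change the marking so that this class lies in the interior of the movable cone. Theorem \ref{ThmTorelli}(3) then gives a homomorphism $\Gamma\to\Bir(X)$. A non-trivial element of its kernel would be $R_v$. This is integral only for $n=2$, where it is excluded by (1).
\end{proof}

For a class $h$ with $h^2=2$, put $\theta_h=-R_h$. This involution commutes with every isometry fixing $h$.

\subsection{Symplectic involutions and $C_2^3$}

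In $\ML=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$, let $\sigma$ exchange the two copies of $E_8(-1)$, and let $\iota$ exchange the first two copies of $U$. Their co-invariant lattices are $E\simeq E_8(-2)$ and $Q\simeq U(2)$. Let $h$ be a class of square $2$ in the third copy of $U$.

\begin{itemize}
\item For any $n\geq2$, take a primitive $v$ of square $2n-2$ in the first copy of $U$. Put $N=\Z v\oplus\Z h\oplus E$ and $\Gamma=\langle\sigma\rangle$. A divisorial class in $\Z v\oplus E$ would have a component of square $-2$ in $E$, so there is none.

\item Let $e,f$ be a standard isotropic basis of $Q$, and take $v=2e+3f$, so that $n=13$. Put $N=Q\oplus\Z h\oplus E$ and $\Gamma=\langle\sigma,\iota,\theta_h\rangle\simeq C_2^3$. The lattice $Q\oplus E$ has no $(-2)$-classes. If $w=xe+yf+z$ is isotropic with $z\in E$, then $xy\geq0$, so $(w,v)=2(3x+2y)\notin\{1,2\}$. The symplectic subgroup is $\langle\sigma,\iota\rangle\simeq C_2^2$.
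\end{itemize}

In both cases Lemma \ref{LemRealize} applies with $I=\Z h$. Since $r_2(N)=0$, we get $\tau(X)=2$.

\subsection{Picard rank one: $C_4$, $C_6$ and $C_{46}$}

In these examples $N$ is positive definite. So there are no divisorial classes, and $\tau(X)=\infty$.

Write $\ML=\Lambda'\oplus\Lambda'$ with $\Lambda'=U^{\oplus2}\oplus E_8(-1)$, and choose $a\in\Lambda'$ with $a^2=2$. Put
\[
g(x,y)=(\theta_ay,x),\qquad N=\langle(a,0),(0,a)\rangle,\qquad v=(a,-a).
\]
Then $g$ has order $4$, fixes $(a,a)$, sends $v$ to $-v$, and satisfies $g^2|_T=-\Id$. This realizes $C_4$ for $n=3$.

For $p=3$ and $p=23$ there is a fourfold of K3$^{[2]}$-type with an automorphism $f$ of order $p$ and invariant lattice $\langle2p\rangle$. For $p=3$ take the Fano variety of a cyclic cubic fourfold, and for $p=23$ see \cite{BCMS}. The rank two lattice $N=\ML^f$ contains orthogonal primitive classes of squares $2$ and $2p$. Exchanging their original roles, call them $h$ and $v$ respectively. Then $\Gamma=\langle f,\theta_h\rangle$ realizes $C_{2p}$ for $n=p+1$.

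\subsection{Eckardt cubics: $C_2\times C_{32}$ and $C_2\times C_{48}$}\label{SecEckardt}

Put $F=x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4$, and let $\zeta_m$ denote a primitive $m$-th root of unity. For $k=32$ and $48$, consider the following smooth cubics with an automorphism $g$ of order $k$ (cf.\ \cite{Zheng}):
\begin{align*}
Y_{32}&:\ F+x_4^2x_5+x_5^3=0,& g&=\diag(\zeta_{32},\zeta_{32}^{-2},\zeta_{32}^4,\zeta_{32}^{-8},\zeta_{32}^{16},1),\\
Y_{48}&:\ F+x_4^3+x_5^3=0,& g&=\diag(\zeta_{16},\zeta_{16}^{-2},\zeta_{16}^4,\zeta_{16}^{-8},1,\zeta_3).
\end{align*}
Pullback by $g$ multiplies $H^{3,1}$ by $\det g$, a primitive $k$-th root of unity. The involution $g^{k/2}$ changes the sign of $x_0$ only. It is an Eckardt involution, whose invariant lattice in $H^4_{\rm prim}$ is $E_6(2)$ \cite{LPZ,Marq}.

Let $g$ act on $\ML$ as in \S\ref{SecCubic}, and let $N$ be the invariant lattice of $g^{k/2}$. It contains $A_2\oplus E_6(-2)$ with index dividing $3$. A vector of $A_2$ with square divisible by $4$ lies in $2A_2$, so $N$ is not split at $2$ by \eqref{EqNonSplit}. Since $\rk T=16=\varphi(k)$, the characteristic polynomial of $g$ on $T$ is $\Phi_k$. In particular $T$ is the transcendental lattice of the Fano variety, and $Y_k$ has no associated K3 surface. This completes the proof of Corollary \ref{CorCubic}.

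Now choose orthogonal classes $h,v\in A_2$ with $h^2=2$ and $v^2=6$. Put $\Gamma=\langle\theta_h,g\rangle\simeq C_2\times C_k$, so that $I=\Z h$. For $x\in N\cap h^\perp$, write $3x=jv+z$ with $j\in\Z$ and $z\in E_6(-2)$. Then
\[
(x,v)=2j,\qquad z^2=9x^2-6j^2.
\]
If $x$ were divisorial, $z^2$ would be $-18$ or $-6$. This is impossible, since $4\mid z^2$. Lemma \ref{LemRealize} thus realizes $C_2\times C_k$ with $n=4$ and $\tau(X)=2$.

\subsection{Twists of order $5$ and $3$: $C_{10}$ and $C_9$}

The lattices $A_4$ and $E_8$ have isometries with minimal polynomial $\Phi_5$, and $E_6$ has one with minimal polynomial $\Phi_9$. We denote each of them by $c$. For $L=A_4(-1)$ or $E_6(-1)$, let $L'$ be the group $L$ with the even, $c$-invariant form $(x,(c+c^{-1})y)$. Since $c+c^{-1}$ is a unit in $\Z[c]$, the lattice $L'$ has discriminant group $\Z/5$, respectively $\Z/3$. Its signature is $(2,2)$, respectively $(2,4)$.

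\smallskip
\textbf{The group $C_{10}$.} Put
\[
N=U(5)\oplus\begin{pmatrix}2&1\\1&-2\end{pmatrix},\qquad T=A_4(-1)'\oplus A_4(-1)^{\oplus2}\oplus E_8(-1).
\]
These lattices are $5$-elementary of length $3$, with signatures $(2,2)$ and $(2,18)$. Their discriminant forms are therefore anti-isometric, and they glue to $\ML$. The isometry given by $c$ on each summand of $T$ is trivial on $A_T$. It extends to an isometry $f$ of $\ML$ which is trivial on $N$.

Let $h$ be the first basis vector of the second summand of $N$, and let $v\in U(5)$ have square $10$. All products in $N\cap h^\perp=U(5)\oplus\langle-10\rangle$ are divisible by $5$, so this lattice has no divisorial classes. Hence $\Gamma=\langle f,\theta_h\rangle\simeq C_{10}$ is realized with $n=6$. Since $r_5(N)=1$, we get $\tau(X)=5$.

\smallskip
\textbf{The group $C_9$.} Put
\[
N=U(3)^{\oplus2}\oplus A_2(-1),\qquad T=A_2(-1)^{\oplus3}\oplus E_6(-1)\oplus E_6(-1)'.
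\]
These lattices are $3$-elementary of length $5$, with signatures $(2,4)$ and $(2,16)$. Their discriminant forms are again anti-isometric. Let $g_T$ act by $c$ on the last two summands of $T$, and by $(z_1,z_2,z_3)\mapsto(\rho z_3,z_1,z_2)$ on $A_2(-1)^{\oplus3}$, where $\rho$ is a rotation of order $3$. Its minimal polynomial is $\Phi_9$. On $A_T$ it cyclically permutes generators $y_1,y_2,y_3$ of the first three summands and fixes the other two. So it acts on $A_T$ as $R_{y_1-y_2}R_{y_2-y_3}$.

Let $e_i,f_i$ be standard bases of the two copies of $U(3)$. Put
\[
a=e_1-f_1,\qquad b=f_1+e_2-f_2,\qquad v=e_2+f_2.
\]
Then $g_N=R_aR_b\in\Or(N)$ has order $3$ and fixes $v$. The pairs $(a/3,b/3)$ in $A_N$ and $(y_1-y_2,y_2-y_3)$ in $A_T$ are linearly independent. Modulo $\Z$, their Gram matrices are
\[
\frac13\begin{pmatrix}-2&1\\1&-2\end{pmatrix}\qquad\text{and}\qquad-\frac13\begin{pmatrix}-2&1\\1&-2\end{pmatrix}.
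\]
By Witt's theorem over $\F_3$, some anti-isometry $A_N\to A_T$ sends the first pair to the second. Gluing along it, we obtain an isometry $g=(g_N,g_T)$ of $\ML$ of order $9$.

For $\Gamma=\langle g\rangle$, the lattice $I$ has signature $(1,2)$ and contains the summand $A_2(-1)$ of $N$. Its orthogonal complement in $N$ thus lies in $U(3)^{\oplus2}$ and has no divisorial classes. Hence $C_9$ is realized with $n=4$. Since $r_3(N)=1$, we get $\tau(X)=3$. This completes the proof of Theorem \ref{ThmMain}.

\begin{remark}
Maps of infinite order behave differently. The Fano variety $X$ of a very general cubic fourfold containing a cubic scroll has $\NS(X)\simeq\langle6\rangle\oplus\langle-4\rangle$ and a birational self-map of infinite order \cite{HT}. The square of this map is symplectic. However, the form $2x^2+6y^2-4z^2$ of $N_\Q$ is anisotropic over $\Q_3$, so $\tau(X)=\infty$.
\end{remark}

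The lists in Theorem \ref{ThmMain} are optimal when all dimensions are considered together. In a fixed dimension they can shrink. For instance, when $n=2$, Lemma \ref{LemSpecial} rules out $C_{46}$. We leave open the following refinement.

\begin{question}
For a given $n$, which subgroups of the six groups in Theorem \ref{ThmMain}(1) act faithfully by birational self-maps on a projective HK manifold of K3$^{[n]}$-type with $\tau(X)\neq1$?
\end{question}

\end{document}
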